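\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dl}{\delta_L}
\newcommand{\dr}{\delta_R}
\newcommand{\kl}{\kappa_L}
\newcommand{\kr}{\kappa_R}
\newcommand{\kk}{\kappa_{LR}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A two-generator presentation for the symplectic blob algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green, Martin and Parker presented the symplectic blob algebra $b_n$ on
$n+1$ generators, over a field and for invertible parameters. We show that
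their presentation holds for all parameters over every commutative ring, and
that in the same generality it can be replaced by one whose numbers of
generators and relations are independent of $n$. Over an infinite field, and
for large $n$, two generators suffice, with six relations if $n$ is even and
seven if $n$ is odd. These bounds are sharp. Outside an explicit set of
parameters, all having $\delta=\pm1$, three relations suffice.
\end{abstract}

\maketitle

\section{Introduction}

The Temperley--Lieb algebra \cite{TL} comes from the transfer matrices of
planar lattice models. A boundary interaction along one edge of the lattice
leads to the blob algebra \cite{MS}. Interactions along both edges lead to the
two-boundary Temperley--Lieb algebra \cite{dGN} and to its finite dimensional
quotient, the \emph{symplectic blob algebra} $b_n$ \cite{MGP}. This algebra
depends on six parameters and is defined by a basis of diagrams. To construct
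its representations one wants a presentation, and it is natural to ask for one
that survives every specialisation and has as few relations as possible.

Green, Martin and Parker \cite[Theorem 3.4]{GMP} found a presentation with
$n+1$ generators, $\binom n2$ commutation relations and $3n+1$ further
relations, over a field in which all six parameters are invertible. (Their
earlier preprint \cite{GMP08} states the theorem over a field without this
hypothesis. The published version includes it, and the result is quoted in
that form in the recent paper \cite{BDDMP}.) Al Harbat, Gonz\'alez and Plaza
\cite{AGP} found a monomial basis, and the dimension, of the algebra defined
by the presentation. Ernst \cite{Ernst} proved the faithfulness of a diagram
calculus for the larger Temperley--Lieb algebra of type $\tilde C$.

\medskip

We first remove the hypotheses on the ring and the parameters
(Theorem~\ref{thmiso}). This is the smaller step: the monomials involved are
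essentially those of \cite{AGP}, and what we add is a short direct comparison
with diagrams. Our main results concern the size of the presentation. We show
that boundedly many generators and relations suffice over any commutative ring
(Theorem~\ref{thmbdd}), and we find the best uniform bounds over an infinite
field for large $n$ (Theorem~\ref{thmmain}).

The models for such statements are the bounded presentations of finite simple
groups due to Guralnick, Kantor, Kassabov and Lubotzky \cite{GKKL}, and
Kassabov's presentations of matrix rings \cite{Kas}. As in \cite{Kas}, our
lower bounds come from the relation module. We also borrow Artin's device
\cite{Artin} of obtaining all the braid generators from one of them by
conjugation. We know of no earlier bounded presentation for $b_n$.

Section~\ref{secalg} recalls the algebra and Section~\ref{secpres} states the
three theorems. The first two are proved in Sections~\ref{secphi}
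and~\ref{secbdd}, and the third takes up the remaining sections. Its proof uses
a large family of orthogonal idempotents to regard relators as sparse matrices,
many of which can be stored in a single matrix.

\section{The symplectic blob algebra}\label{secalg}

We recall the construction of \cite[\S6]{MGP}, in the form given in
\cite[\S2]{GMP}. Throughout, $n\ge2$, $k$ is a commutative ring, and
$\delta,\dl,\dr,\kl,\kr,\kk\in k$. Algebras are associative and unital.

A \emph{pseudo-diagram} is a Temperley--Lieb diagram with $n$ top and $n$
bottom vertices, in which closed loops are allowed and lines may carry left
blobs $L$ and right blobs $R$. It must be possible to pull all left blobs to
the left wall and all right blobs to the right wall at once, without crossings.
Pseudo-diagrams are multiplied by concatenation and simplified by the following
rules.
\begin{enumerate}
\item[(S1)] A loop carrying nothing, $L$, $R$ or $LR$ is replaced by the scalar
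$\delta$, $\kl$, $\kr$ or $\kk$ respectively.
\item[(S2)] Along a line, $LL=\dl L$, $RR=\dr R$, $LRL=\kk L$ and $RLR=\kk R$.
\item[(S3)] A top arc and a bottom arc that both carry $LR$ are replaced by
$\kk$ times two propagating lines, carrying $L$ and $R$ respectively.
\end{enumerate}
Let $B_n$ be the finite set of pseudo-diagrams to which no rule applies. Over a
field these rules define an algebra $b_n$ with basis $B_n$
\cite[\S6.5]{MGP}. Its structure constants are zero or monomials in the
parameters. Taking the parameters to be indeterminates, we see that $b_n$ is
defined over the integral polynomial ring, and hence by specialisation over any
$k$, where it is free on $B_n$.

Call an index $i$ \emph{inner} if $1\le i\le n-1$. For inner $i$, let $e_i$ be
the usual Temperley--Lieb generator, with arcs joining $i$ to $i+1$ at the top
and at the bottom. Let $e_0$ be the identity diagram with $L$ on its first
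line, and $e_n$ the identity diagram with $R$ on its last line.

\begin{prop}[{\cite[Proposition 2.4]{GMP}}]\label{gens}
Over a field, $b_n$ is generated by $e_0,\dots,e_n$. \qed
\end{prop}

\section{Presenting the symplectic blob algebra}\label{secpres}

Put $(\delta_0,\kappa_0)=(\dl,\kl)$ and $(\delta_n,\kappa_n)=(\dr,\kr)$, and
put $(\delta_i,\kappa_i)=(\delta,1)$ for inner $i$. We write $[a,b]=ab-ba$.

\begin{defn}[{\cite[Definition 3.2]{GMP}}]
Let $P_n$ be the $k$-algebra with generators $E_0,\dots,E_n$ and relations
\begin{align}
E_i^2&=\delta_iE_i &&(0\le i\le n),\label{R1}\\
E_iE_jE_i&=\kappa_jE_i &&(i\text{ inner},\ j=i\pm1),\label{R2}\\
[E_i,E_j]&=0 &&(|i-j|>1),\label{R3}\\
IJI=\kk I,\quad JIJ&=\kk J,\label{R4}
\end{align}
where $I$ is the product of the $E_i$ with $i$ odd, and $J$ is the product of
those with $i$ even.
\end{defn}

The diagrams $e_i$ satisfy these relations, so $E_i\mapsto e_i$ defines a
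homomorphism $\phi:P_n\to b_n$. Those relations \eqref{R1}--\eqref{R3} that
involve only inner indices are the \emph{Temperley--Lieb relations}.

\begin{thm}\label{thmiso}
For every commutative ring $k$ and all parameters, $\phi$ is an isomorphism.
\end{thm}

By a presentation with $d$ generators and $r$ relations we mean an isomorphism
with the quotient of the free algebra $k\langle X_1,\dots,X_d\rangle$ by a
two-sided ideal with $r$ generators. In particular, commutation relations are
counted.

\begin{thm}\label{thmbdd}
For every commutative ring $k$, all parameters and all $n$, the algebra $b_n$
has a presentation with at most $10$ generators and $74$ relations. If $n\ge7$
and $\delta=q+q^{-1}$ for a unit $q\in k$, then $5$ generators and $32$
relations suffice.
\end{thm}

Now let $k$ be a field and $n\ge3$. A \emph{character} is an algebra
homomorphism $\chi:b_n\to k$. We call $\chi$ \emph{exceptional} if it is
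nonzero on some inner $e_i$, and we call the parameters exceptional if such a
character exists. By \eqref{R1} and \eqref{R2}, it must send every inner $e_i$
to $\delta$, and $e_0,e_n$ to $\delta\kl,\delta\kr$. Put
$\eta=\delta^{n+1}\kl\kr-\kk$. By Theorem~\ref{thmiso}, the parameters are
exceptional precisely when the following expressions all vanish:
\begin{equation}\label{exc}
\delta^2-1,\quad \kl(\delta\kl-\dl),\quad \kr(\delta\kr-\dr),\quad
\begin{cases}\eta&\text{if $n$ is even},\\
\kl\eta,\ \ \kr\eta&\text{if $n$ is odd}.\end{cases}
\end{equation}

\begin{thm}\label{thmmain}
There is an absolute constant $n_0$ such that the following hold for every
infinite field $k$ and every $n\ge n_0$.
\begin{enumerate}
\item[(i)] If the parameters are not exceptional, for instance if
$\delta\ne\pm1$, then $b_n$ has a presentation with two generators and three
relations. When $\dl=\dr=0$, no presentation has fewer relations.
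\item[(ii)] If the parameters are exceptional, then the least number of
relations in a presentation of $b_n$ is attained on two generators. It equals
six if $n$ is even. If $n$ is odd it is at most seven, with equality when
$\delta=1$ and the other five parameters are zero.
\end{enumerate}
\end{thm}

\begin{rem}
One generator never suffices, since $b_n$ is not commutative. Some hypothesis
on the field is also necessary. Over $\mathbb F_2$, with $n\ge3$ and all
parameters equal to $1$, the algebra $b_n$ has an exceptional character and
four others. An $\mathbb F_2$-algebra with two generators has at most four
characters.
\end{rem}

\section{The map $\phi$}\label{secphi}

For a word $\bu$ in $E_0,\dots,E_n$ and $1\le i\le n$, let $\bu_i$ be obtained
by deleting all letters other than $E_{i-1}$ and $E_i$. Two words are
\emph{commutation equivalent} if they are related by \eqref{R3}. We use the
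standard fact that this holds whenever $\bu_i=\bv_i$ for all $i$. Indeed, the
first letter of $\bu$ can then be commuted to the front of $\bv$, and induction
applies.

\begin{defn}
A word $\bu$ is \emph{alternating} if no $\bu_i$ has two equal adjacent letters
(compare \cite{BJN}). It is \emph{reduced} if it is alternating and is not
commutation equivalent to a word with a factor $IJI$ or $JIJ$.
\end{defn}

\begin{lem}\label{span}
The reduced words span $P_n$.
\end{lem}

\begin{proof}
We show that a word $\bu$ which is not reduced is a multiple of a shorter word.
By \eqref{R4} we may assume that $\bu$ is not alternating. It then has a factor
$E_i\bw E_i$ in which $\bw$ contains neither $E_i$ nor $E_j$, for some
neighbour $j\in\{0,\dots,n\}$ of $i$. Take a shortest such factor. If $E_i$
commutes with all letters of $\bw$, apply \eqref{R1}. Otherwise $i$ is inner
and $\bw$ contains $E_l$, where $l$ is the other neighbour of $i$. It contains
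$E_l$ only once, since two successive occurrences would bound a shorter factor
of the same kind. Now apply \eqref{R2}.
\end{proof}

Let $D_\bu$ be the concatenation of the diagrams of the letters of $\bu$,
without any simplification.

\begin{lem}\label{diag}
If $\bu$ is reduced, then $D_\bu\in B_n$, and $D_\bu$ determines $\bu$ up to
commutation equivalence.
\end{lem}

\begin{proof}
Draw the vertices at abscissae $1,\dots,n$. Pull each left blob out to abscissa
$0$, and each right blob out to abscissa $n+1$. Every occurrence of $E_i$ then
contributes an upper and a lower \emph{step} across the $i$th strip $[i,i+1]$,
and the rest of the picture is vertical. At abscissa $i$, the lower step of
each letter of $\bu_i$ is joined to the upper step of the next letter.

Cut the lines at their blobs, and call the pieces \emph{segments}. Since $\bu$
is alternating, successive steps of a segment lie in different strips. Hence
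the abscissa is monotone along each segment. In particular there is no
undecorated loop, and a segment with blobs at both ends runs from $L$ to $R$.
Call such a segment a \emph{bridge}. Each configuration in (S1)--(S3) that is
not already excluded contains two bridges. For the first assertion it is
therefore enough to show that there is at most one bridge.

Suppose there are two. Let $E_i$ occur $a_i$ times, and number the steps in the
$i$th strip $1,\dots,2a_i$ from the top. If $\bu_i$ begins with $E_{i-1}$, then
step $l$ of strip $i-1$ is joined to step $l-1$ of strip $i$ whenever both
exist. If $\bu_i$ begins with $E_i$, the same holds with $l+1$ in place of
$l-1$. So there are integers $d_i$, with $d_0=0$ and $d_i-d_{i-1}=\pm1$, such
that the bridges correspond to the integers $l$ with $1\le l+d_i\le2a_i$ for
all $i$. These integers form an interval, so two of them are consecutive.

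Mark the letters met by the corresponding two bridges. For $i$ of one parity we
have marked one occurrence of $E_i$, and for $i$ of the other parity two. In
each $\bu_i$ the three marked letters are adjacent. Let $\bv$ be the subword of
$\bu$ consisting, for every $i$, of the occurrences of $E_i$ before the marked
ones. Define $\bw$ similarly from those after the marked ones. Comparing the
words $\bu_i$ shows that $\bu$ is commutation equivalent to $\bv IJI\bw$ or to
$\bv JIJ\bw$, a contradiction.

Finally, the diagram $D_\bu$ determines the abscissae of the ends of its
segments. By monotonicity, $2a_i$ is the number of segments whose ends lie on
opposite sides of the $i$th strip. A nonempty $\bu_i$ begins with $E_{i-1}$ or
$E_i$ according as the segment leaving the $i$th top vertex ends to the left or
to the right of $i$. These data determine every $\bu_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmiso}]
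By Lemma~\ref{diag}, $\bu\mapsto D_\bu$ is an injection from commutation
classes of reduced words to $B_n$. It does not depend on $k$ or on the
parameters. Proposition~\ref{gens} and Lemma~\ref{span}, applied over
$\mathbb Q$ with all parameters equal to $1$, show that it is onto. Thus $\phi$
maps a spanning set bijectively to a basis.
\end{proof}

The same argument, restricted to inner letters, recovers the classical fact
that the Temperley--Lieb relations present the subalgebra
$\langle e_1,\dots,e_{n-1}\rangle$.

\section{A bounded presentation}\label{secbdd}

Suppose that $\delta=q+q^{-1}$ and that elements $E_i$ satisfy the
Temperley--Lieb relations. Then $g_i=1-qE_i$ has inverse $1-q^{-1}E_i$, and
$g_ig_{i+1}E_i=-qE_{i+1}E_i=E_{i+1}g_ig_{i+1}$. Hence the $g_i$ satisfy the
braid relations, and
\begin{equation}\label{shift}
\gamma=g_ag_{a+1}\cdots g_b\quad\text{satisfies}\quad
\gamma E_i\gamma^{-1}=E_{i+1}\quad(a\le i<b).
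\end{equation}
The full twist $\gamma^{b-a+2}$ is central in the braid group, and so commutes
with $E_a,\dots,E_b$.

\begin{lem}\label{full}
Let $W$ be an algebra generated by elements $E_1,\dots,E_5$ that satisfy the
Temperley--Lieb relations. Let $z=E_2E_1$, let $a$ be $E_5E_4$ or $E_4E_5$, and
put $\beta=1-(a-z)^2$. Then $(a-z)\beta=\beta(a-z)=0$ and $W\beta W=W$.
\end{lem}

\begin{proof}
The elements $a$ and $z$ are commuting idempotents, so $(a-z)^3=a-z$. This
gives the first claim. Now work modulo $\beta$. We have $az=a\beta=0$, and
hence $a+z=1$. From $az=0$ and \eqref{R2} we get $E_iE_j=0$ for $i\in\{1,2\}$
and $j\in\{4,5\}$. Thus $E_1E_3=E_3E_1E_4E_3=0$, so $E_3=(a+z)E_3=aE_3$, and
$E_2E_3=0$. By \eqref{R2} all the $E_i$ vanish, and therefore $1=a+z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmbdd}]
For $n\le6$ the presentation $P_n$ is small enough, so let $n\ge7$. Assume
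first that $\delta=q+q^{-1}$. Take generators $C,C',E_0,E_1,E_n$, and use the
abbreviations $E_{i+1}=CE_iC'$ for $1\le i\le n-2$ and $g_i=1-qE_i$. For
$7\le j\le n-1$ put
\begin{gather*}
r_j=[E_1,E_j],\qquad a_j=E_jE_{j-1},\qquad a'_j=E_{j-1}E_j,\qquad
z_j=E_{j-3}E_{j-4},\\
\beta_j=1-(a_j-z_j)^2,\qquad \beta'_j=1-(a'_j-z_j)^2.
\end{gather*}
Impose the following $2+3+4+12+5+6=32$ relations:
\begin{enumerate}
\item[(a)] $C'C=1$ and $C=g_1\cdots g_{n-1}$;
\item[(b)] $E_1^2=\delta E_1$, $E_1E_2E_1=E_1$ and $E_2E_1E_2=E_2$;
\item[(c)] $[E_1,E_j]=0$ for $3\le j\le6$;
\item[(d)] for each $l=7,\dots,12$, the two relations
\[
\sum_j\beta_l\beta_{l+6}\cdots\beta_{j-6}\,r_j=0,\qquad
\sum_jr_j\,\beta'_{j-6}\cdots\beta'_{l+6}\beta'_l=0,
\]
where $j=l,l+6,\dots$ runs up to $n-1$, and the products are empty for $j=l$;
\item[(e)] $E_0$ commutes with $E_2$, $g_2\cdots g_{n-1}$ and $E_n$, and $E_n$
commutes with $E_1$ and $g_1\cdots g_{n-2}$;
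\item[(f)] \eqref{R1} for $i=0,n$, \eqref{R2} for $j=0,n$, and \eqref{R4}.
\end{enumerate}
By \eqref{shift}, the algebra so defined maps to $b_n$ with $E_i\mapsto e_i$.
By Theorem~\ref{thmiso}, it suffices to show that the $E_i$ generate it and
satisfy \eqref{R1}--\eqref{R4}.

The map $u\mapsto CuC'$ is multiplicative by (a). So (b) gives \eqref{R1} and
\eqref{R2} for all inner indices. We prove that $[E_1,E_j]=0$ for
$3\le j\le n-1$ by induction on $j$; by (c) we may assume $j\ge7$. Shifting the
inductive hypothesis shows that $E_3,\dots,E_j$ satisfy the Temperley--Lieb
relations. Choose $l\equiv j\pmod 6$ as in (d). The subalgebras
$W_i=\langle E_{i-4},\dots,E_i\rangle$, for $i=l,l+6,\dots,j$, commute with one
another, and those with $i<j$ commute with $r=r_j$.

Multiply the first relation of (d) on the left by $a_j-z_j$. The terms before
the $j$th vanish by induction, and the terms after it vanish by
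Lemma~\ref{full}. This leaves $\beta_l\cdots\beta_{j-6}(a_j-z_j)r=0$. Since
$W_i\beta_iW_i=W_i$, and $W_i$ commutes with the other factors, we may remove
the $\beta_i$ one at a time. Hence $a_jr=z_jr$. The second relation gives
$ra'_j=rz_j=z_jr$ in the same way. As $E_1$ commutes with $E_{j-1}$, we have
\[
r=[E_1,E_jE_{j-1}E_j]=a_jr+ra'_j=2z_jr,\qquad
z_jr=a_jra'_j=E_j[E_1,E_{j-1}]E_j=0.
\]
So $r=0$, and all the Temperley--Lieb relations follow by shifting. Now (e) and
\eqref{shift} give the rest of \eqref{R3}, and (f) gives the remaining
relations. By (a), $C$ and $C'=g_{n-1}^{-1}\cdots g_1^{-1}$ are polynomials in
the $E_i$.

For general $k$, put $k'=k[q]/(q^2-\delta q+1)=k\oplus kq$. Write the five
generators of $b_n\otimes k'$ as $x_i+qy_i$, with $x_i,y_i\in b_n$. The map
$k\langle X_i,Y_i\rangle\to b_n$ given by these ten elements is onto, because
it is so after tensoring with $k'$. Let $\fr$ be its kernel. Then
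$\fr\oplus q\fr$ is generated by the $32$ relators in the $X_i+qY_i$, together
with five relators expressing the $Y_i$ in terms of the $X_i+qY_i$. The $74$
components of these $37$ relators generate $\fr$.
\end{proof}

\section{Definitions associated to a family of idempotents}\label{secidem}

From now on $k$ is an infinite field, $A=b_n$, and $n$ is sufficiently large.
The words ``large'' and ``bounded'', and the notation $O(\cdot)$, refer to
absolute constants, independent of $n$, $k$ and the parameters.

Put $m=2$ if $\delta^2=1$ and $m=3$ otherwise. Let $N=\lfloor(n-2)/m\rfloor$
and $\Omega=\{1,\dots,N\}$. For $s\in\Omega$ define
\[
p_s=\delta e_{2s}\quad(m=2),\qquad p_s=e_{3s-1}e_{3s}\quad(m=3).
\]
These idempotents commute with one another and with $e_0$ and $e_n$. The
elements
\[
\eps_\omega=\prod_{s\in\omega}p_s\prod_{s\notin\omega}(1-p_s)
\qquad(\omega\subseteq\Omega)
\]
are orthogonal idempotents with sum $1$. We write $\pi_0=\eps_\emptyset$ and
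$\pi_1=\eps_\Omega$.

\begin{defn}
In any algebra with such a family of idempotents, the
\emph{$(\omega,\omega')$ entry} of $a$ is $\eps_\omega a\eps_{\omega'}$. It is
a \emph{corner} entry if $\omega,\omega'\in\{\emptyset,\Omega\}$. We say that
$a$ has \emph{width} at most $w$ if each row and each column has at most $w$
nonzero entries, and every nonzero entry satisfies
$\bigl||\omega|-|\omega'|\bigr|<w$.
\end{defn}

Width is subadditive and submultiplicative. An element commuting with all but
$l$ of the $p_s$ has width at most $2^l$, so each $e_i$ has width at most $4$.
Since $n$ is large, an element of bounded width has zero entries at
$(\emptyset,\Omega)$ and $(\Omega,\emptyset)$. Note that an ideal contains an
element if and only if it contains all its entries.

\begin{lem}\label{cyc}
For $2\le M\le N$ there is a unit $c_M\in\langle e_2,\dots,e_{mM}\rangle$ with
$c_Me_i=e_{i+m}c_M$ for $2\le i\le m(M-1)$, and $c_Mp_M=p_1c_M$. Conjugation by
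$c_M$ permutes the $p_s$ by the cycle $(1\,2\,\cdots\,M)$.
\end{lem}

\begin{proof}
Over $\bar k$ we may take $(g_2\cdots g_{mM})^m$, by \eqref{shift} and because
its $M$th power is the full twist. The stated equations are linear and defined
over $k$. Thus the determinant of left multiplication is a nonzero polynomial
on their solution space. As $k$ is infinite, it is nonzero at some solution
over $k$. The last assertion follows from the equations.
\end{proof}

Choose $\lambda\in k\setminus\{0,-\dr\}$, so that $\lambda+e_n$ is a unit, and
put
\[
c=c_N(\lambda+e_n).
\]
Then $c$ has width $1$, commutes with $e_0$, and satisfies the same equations
as $c_N$.

Fix a permutation $\tau$ of the subsets of $\Omega$ which, for each $l$,
permutes the subsets of size $l$ in a single cycle. The cycles in
Lemma~\ref{cyc} generate the symmetric group. Hence there are units $t_\omega$
with $t_\omega\eps_\omega t_\omega^{-1}=\eps_{\tau\omega}$, and we take
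$t_\emptyset=t_\Omega=1$. Then $t=\sum t_\omega\eps_\omega$ is a unit with
$t\eps_\omega t^{-1}=\eps_{\tau\omega}$. The map $r\mapsto t^art^{-b}$ moves an
entry from $(\omega,\omega')$ to $(\tau^a\omega,\tau^b\omega')$.

\begin{lem}\label{pack}
Let $\theta$ be $\tau$ or the identity, and take a family of elements whose
widths sum to at most $N-1$. We can assign to each nonzero non-corner entry of
each member, at $(\omega,\omega')$ say, a position
$(\tau^a\omega,\tau^b\omega')$, so that the assigned positions are distinct and
none has the form $(\theta\xi,\xi)$.
\end{lem}

\begin{proof}
Fix sizes $l,l'$, not both in $\{0,N\}$, and let $d\le d'$ be the numbers
$\binom Nl,\binom N{l'}$ in increasing order. Then $d'\ge N$. At most $(N-1)d$
entries have $(|\omega|,|\omega'|)=(l,l')$, and at least $dd'-d\ge(N-1)d$
positions are available for them.
\end{proof}

We shall also need to factor each inner $e_i$ through one of the $p_s$. Put
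\[
\Sigma=\{1,\dots,m+1\}\cup\{mN+1,\dots,n-1\},
\]
a set of bounded size.

\begin{lem}\label{factor}
For each inner $i$ there are $p\in\{p_1,p_N\}$ and elements
$u_i,\tilde v_i\in Ap$ and $v_i,\tilde u_i\in pA$, of bounded width, with
$u_iv_i=e_i$ and $\tilde u_iu_i=v_i\tilde v_i=p$. For $i\notin\Sigma$ we may
take $p=p_1$, $u_i=cu_{i-m}$ and $v_i=v_{i-m}c^{-1}$.
\end{lem}

\begin{proof}
For $i\in\Sigma$, take $p=p_1$ if $i\le m+1$, and $p=p_N$ otherwise. Write
$p=e_az$ with $z=\delta$ or $z=e_{a+1}$, so that $e_aze_a=e_a$. Let
$e_{i\to j}$ be the product of the consecutive generators from $e_i$ to $e_j$,
and let $i'$ be an inner neighbour of $i$. By \eqref{R2}, the elements
\[
u_i=e_{i\to a}z,\quad v_i=e_{a\to i},\quad
\tilde u_i=e_{a\to i'},\quad \tilde v_i=e_{i'\to a}z
\]
have the required properties. For $i\notin\Sigma$ use the stated formulae, with
$\tilde u_i=\tilde u_{i-m}c^{-1}$ and $\tilde v_i=c\tilde v_{i-m}$.
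\end{proof}

\section{Preparatory lemmas}

We begin with the invariant that gives the lower bounds. Let $\chi$ be a
character of $A$, and let $F\to A$ be a surjection from a free algebra on $d$
generators. Write $\fr$ for its kernel, and $\fm\supseteq\fr$ for the kernel of
the induced character of $F$. Put
\[
h(\chi)=\dim\fr/(\fm\fr+\fr\fm)-d.
\]
This does not depend on the generators. To see this it is enough to adjoin one
generator $Z$, and after a change of variable we may assume that $Z$ maps to
$0$. The new ideals are $\fr\oplus(Z)$ and $\fm\oplus(Z)$, so the dimension
increases by exactly one. Any set of generators of the ideal $\fr$ spans
$\fr/(\fm\fr+\fr\fm)$. Hence
\begin{equation}\label{lower}
\text{a presentation of $A$ on $d$ generators has at least $d+h(\chi)$
relations.}
\end{equation}

\begin{lem}\label{hchi}
\begin{enumerate}
\item[(i)] If $\dl=\dr=0$ and $\chi$ kills every $e_i$, then $h(\chi)\ge1$.
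\item[(ii)] Let $\chi$ be exceptional. If $n$ is even then $h(\chi)=4$. If $n$
is odd then $1\le h(\chi)\le5$, and $h(\chi)=5$ when $\delta=1$ and the other
parameters are zero.
\end{enumerate}
\end{lem}

\begin{proof}
We use the presentation $P_n$, so $d=n+1$. Put $V=\fr/(\fm\fr+\fr\fm)$.

(i) No element of $\fr$ has a constant term, or a linear term in $E_0$ or
$E_n$. So the coefficients of $E_1,\dots,E_{n-1}$, $E_0^2$, $E_n^2$ and
$E_0E_n$ define $n+2$ linear forms on $V$. They are independent, as we see by
evaluating them on the relators \eqref{R2} with inner indices and on $E_0^2$,
$E_n^2$ and $[E_0,E_n]$.

(ii) For the upper bounds, put $s_i=E_i^2-\delta_iE_i$ and
$s_{ij}=E_iE_jE_i-\kappa_jE_i$. In $V$ we have $arb=\chi(a)\chi(b)r$ for
$r\in\fr$ and $a,b\in F$. Let $r=[E_i,E_j]$, with $i$ inner and $|i-j|>1$. The
identity $[s_i,E_j]=E_ir+rE_i-\delta r$ gives $\delta r=0$ in $V$, so $r=0$.
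Expanding $[s_{10},E_n]$ now shows that $[E_0,E_n]=0$ in $V$ as well.

For adjacent inner $i,j$ we have $s_{ij}E_j=E_is_{ji}$, so $s_{ij}=s_{ji}$ in
$V$. For consecutive inner $i,j,l$ we have
\[
E_ls_{ij}E_l-E_is_{lj}E_i\equiv s_iE_l-E_is_l
\]
modulo the ideal generated by $[E_i,E_l]$. It follows that $V$ is spanned by
$s_0,\dots,s_n$, $s_{12}$, $s_{10}$, $s_{n-1,n}$ and the two relators
\eqref{R4}. So $h(\chi)\le5$. If $n$ is even then $\chi(I)\ne0$, and the
identity $(IJI-\kk I)J=I(JIJ-\kk J)$ gives $h(\chi)\le4$.

For the lower bounds we let the parameters vary. Let $\Lambda$ be the
polynomial ring over $k$ in six indeterminate parameters, and $\mathfrak n$ the
maximal ideal of their given values. Let $\tilde\fr$ be the kernel of the map
from $\Lambda\langle E_0,\dots,E_n\rangle$ to the symplectic blob algebra over
$\Lambda$. By Theorem~\ref{thmiso}, this map is onto and $\tilde\fr$ is
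generated by \eqref{R1}--\eqref{R4}. As the target is free over $\Lambda$, we
have $\tilde\fr/\mathfrak n\tilde\fr=\fr$.

Let $\mathcal O$ be the localisation of the commutative ring
$\Lambda[E_0,\dots,E_n]$ at the point given by $\mathfrak n$ and $\chi$. Let
$\mathfrak b$ be the ideal of $\mathcal O$ generated by the image of
$\tilde\fr$. Then $V$ maps onto $\mathfrak b\otimes_{\mathcal O}k$, so
$\dim V\ge\mu(\mathfrak b)$, where $\mu$ denotes the least number of
generators. The inner $E_i$ are units in $\mathcal O$. Hence $\mathfrak b$ is
generated by the $n+1$ elements $E_i-\delta$ ($i$ inner), $E_0-\delta\kl$ and
$E_n-\delta\kr$, together with the ideal $\mathfrak a$ of
$\Lambda_{\mathfrak n}$ generated by \eqref{exc}. These $n+1$ elements are
polynomial coordinates over $\Lambda$, so
$\mu(\mathfrak b)=n+1+\mu(\mathfrak a)$. Thus
$h(\chi)\ge\mu(\mathfrak a)\ge1$.

For even $n$, the zero set of \eqref{exc} in $\bar k^6$ has dimension two:
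$\delta=\pm1$, each of $(\kl,\dl)$ and $(\kr,\dr)$ lies on a curve, and $\kk$
is determined. Krull's height theorem gives $\mu(\mathfrak a)\ge4$.

For odd $n$, consider the stated point and the following five lines through it:
vary $\delta$ alone; $\kl$ alone; $\kr$ alone; $\kl=\dl=\kk$ together; or
$\kr=\dr=\kk$ together. On the $j$th line, the $j$th expression in \eqref{exc}
is not identically zero, while the other four are. So none of the five
generators of $\mathfrak a$ is redundant. In a local ring this implies
$\mu(\mathfrak a)=5$.
\end{proof}

Next we construct the two generators. Choose distinct scalars
$\lambda_\omega\notin\{0,\dl\}$, for $\omega\ne\emptyset$, and put
\[
x=\pi_0e_0+\sum_{\omega\ne\emptyset}\lambda_\omega\eps_\omega,\qquad
\nu(X)=X(X-\dl)\prod_{\omega\ne\emptyset}(X-\lambda_\omega).
\]
Then $\nu(x)=0$. The coprime factors $X(X-\dl)$ and $X-\lambda_\omega$
determine orthogonal idempotents in $k[X]/(\nu)$, and $X\mapsto x$ sends these
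to the $\eps_\omega$.

\begin{lem}\label{twogen}
There is $y\in A$ such that $x$ and $y$ generate $A$, the elements $\pi_1y$ and
$y\pi_1$ have bounded width, $\pi_0y\pi_0=\pi_0c$, and the other corner entries
of $y$ are zero.
\end{lem}

\begin{proof}
Let $A_-=\langle e_0,\dots,e_{m+1}\rangle$ and
$A_+=\langle e_{mN-1},\dots,e_n\rangle$. These contain $p_-=p_1$ and $p_+=p_N$
respectively. Each involves at most six strands, so it has bounded dimension
and its elements have bounded width. Take bases of $A_-$, $A_+$ and $A_-c$, and
move their non-corner entries by powers of $t$ to the positions given by
Lemma~\ref{pack} with $\theta=\tau$. Let $y$ be the sum of the moved entries
and $\pi_0c+(t-\pi_0-\pi_1)$. Moving preserves the sizes of the indices, so
everything but generation is clear.

The subalgebra $A'$ generated by $x$ and $y$ contains the $\eps_\omega$, and so
contains all entries of $x$ and $y$. It therefore contains $\pi_0e_0$, $\pi_0c$
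and $t$, and it contains $t^{-1}$ because it is finite dimensional. Hence it
contains the non-corner entries of all elements of $A_\pm$ and $A_-c$. For
$a,b$ in these spaces and $s\in\Omega$, matrix multiplication gives
\begin{equation}\label{corner}
\pi_0ap_sb\pi_0\in A',\qquad \pi_1a(1-p_s)b\pi_1\in A'.
\end{equation}

Each inner generator $e_i$ of $A_\pm$ lies in $A_\pm p_\pm A_\pm$, so
$\pi_0e_i\pi_0\in A'$. Now consider the quotient of $A_\pm$ by the ideal
generated by $1-p_\pm$, and suppose it is nonzero. Some inner generator is
invertible in it, and so equals $\delta\ne0$. By \eqref{R1} and \eqref{R2}, all
the generators are then scalars, and $\delta^2=1$. Thus in every case
$A_\pm=k+A_\pm(1-p_\pm)A_\pm$, and if $m=3$ then $1\in A_-(1-p_1)A_-$. By
\eqref{corner}, $\pi_1A_\pm\pi_1\subseteq A'$. We conclude that $A'$ contains
$e_0$ and every $e_i$ with $i\in\Sigma$.

If $m=3$, then $c\in A_-(1-p_1)A_-c$, so $\pi_1c\pi_1\in A'$ by \eqref{corner}.
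If $m=2$, then $\pi_1$ caps off all the strands on which $c_N$ acts. So
$\pi_1c_N\pi_1\in k\pi_1$, and $\pi_1c\pi_1\in\pi_1A_+\pi_1\subseteq A'$. In
both cases $c\in A'$. Conjugation by $c$ gives the remaining inner generators,
and finally $e_n=c_N^{-1}c-\lambda\in A'$.
\end{proof}

Put $G=k\langle X,Y\rangle/(\nu(X))$, and let $\psi:G\to A$ send $X,Y$ to
$x,y$. We use the names $\eps_\omega$, $\pi_0$, $\pi_1$ and
$p_s=\sum_{\omega\ni s}\eps_\omega$ also for the idempotents of
$k[X]/(\nu)\subseteq G$, so that entries and width make sense in $G$. A
\emph{lift} of $a\in A$ will mean a preimage having a zero entry wherever $a$
does. Any preimage can be \emph{trimmed} to a lift by deleting entries.

We make the following choices in $G$.
\begin{enumerate}
\item[(1)] Let $C$ be a lift of $c$ with $\pi_0C=\pi_0Y\pi_0$. Choose a
polynomial $f$ with $c^{-N}=f(c^N)$, and put $C'=C^{N-1}f(C^N)$. Then $C'$
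commutes with $C$ and maps to $c^{-1}$. It has width $1$, as $C^N$ is diagonal.
Write $\sigma(a)=CaC'$.
\item[(2)] For $i\in\Sigma$, let $U_i,V_i$ be lifts of $u_i,v_i$. For the
other inner $i$, put $U_i=CU_{i-m}$ and $V_i=V_{i-m}C'$. Put $E_i=U_iV_i$. Thus
$\sigma(E_i)=E_{i+m}$ for $2\le i\le m(N-1)$.
\item[(3)] Let $E_0$ be a diagonal preimage of $e_0$ with $\pi_0E_0=\pi_0X$.
\item[(4)] Write $c_N^{-1}$ as a polynomial in $e_2,\dots,e_{mN}$, substitute
the $E_i$, and trim the result to a lift $\hat c$. Put $E_n=\hat cC-\lambda$, a
diagonal preimage of $e_n$.
\item[(5)] Write $y$ as a polynomial in $e_0,\dots,e_n$, substitute the $E_i$,
and trim the result. Then replace its $(\emptyset,\emptyset)$ entry by
$\pi_0Y\pi_0$, and call the resulting element $\hat Y$.
\end{enumerate}
Each $E_i$ has bounded width and maps to $e_i$. Call an element of $\ker\psi$
\emph{admissible} if it has bounded width and its $(\emptyset,\emptyset)$ entry
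is zero.

\begin{lem}\label{attach}
Let $r=\alpha E_j-E_i\beta\in\ker\psi$, where $i,j$ are inner and
$\alpha,\beta\in G$ have bounded width. Then $r$ lies in an ideal generated by
two admissible elements.
\end{lem}

\begin{proof}
Put $z=v_i\psi(\beta)\tilde v_j$, and let $Z$ be a lift of $z$. We have
$\psi(\alpha)u_jv_j=u_iv_i\psi(\beta)$. Multiplying on the right by
$\tilde v_j$ gives $\psi(\alpha)u_j=u_iz$. Substituting this and multiplying on
the left by $\tilde u_i$ gives $zv_j=v_i\psi(\beta)$. So
$r'=\alpha U_j-U_iZ$ and $r''=V_i\beta-ZV_j$ lie in $\ker\psi$. They have
bounded width, and $r'\pi_0=0=\pi_0r''$ because $p_s\pi_0=0$ for all $s$.
Finally, $r=r'V_j-U_ir''$.
\end{proof}

The next result is the key to the proof. It replaces the $O(n^2)$ relations of
$P_n$ by a family small enough for Lemma~\ref{pack}.

\begin{prop}\label{sparse}
The ideal $\ker\psi$ is generated by
\[
Y-\hat Y,\qquad \rho_1=\pi_0[E_0,C],\qquad \rho_2=\pi_0(E_n^2-\dr E_n),
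\]
and a set $\mathcal H$ of $O(\sqrt n)$ admissible elements.
\end{prop}

\begin{proof}
Put $M=\lfloor\sqrt N\rfloor$, and let $D,D'$ be lifts of $c_M,c_M^{-1}$. Let
$S$ consist of those $s=2,\,2+M,\,2+2M,\dots$ with $s+M\le N-1$. For $s\in S$,
the element $c^sc_Mc^{-s}$ lies in $\langle e_{ms+2},\dots,e_{m(s+M)}\rangle$,
and so commutes with $e_i$ for all $i\in\Sigma$. Call $j$ \emph{covered} if
$m(s+1)+2\le j\le m(s+M)$ for some $s\in S$. Both $|S|$ and the number of
uncovered inner indices are $O(\sqrt n)$.

Let $\Pi=\delta E_2$ if $m=2$, and $\Pi=E_2E_3$ if $m=3$. Consider the
following elements of $\ker\psi$:
\begin{enumerate}
\item[(a)] $(1-\pi_0)(CC'-1)$, \ $p_1(1-\Pi)$, \ $E_0^2-\dl E_0$, \
$(1-\pi_0)[E_0,C]$ \ and \ $(1-\pi_0)(E_n^2-\dr E_n)$;
\item[(b)] $(1-p_1)\Pi$, and $(CC'-1)E_i$ and $E_i(CC'-1)$ for $2\le i\le m+1$;
\item[(c)] the relators \eqref{R1} and \eqref{R2}, for inner $i$ with
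$i\le m+2$ or $i\ge mN$;
\item[(d)] $DE_i-E_{i+m}D$ and $E_{i+m}(DD'-1)$, for $2\le i\le m(M-1)$;
\item[(e)] for $i\in\Sigma$, the commutators $[E_i,\sigma^s(D)]$ and
$[E_i,\sigma^s(D')]$ with $s\in S$, and $[E_i,E_j]$ with $j$ inner and
uncovered and $|i-j|>1$;
\item[(f)] $[E_0,E_j]$ for $j\in\Sigma\setminus\{1\}$, and $[E_n,E_j]$ for
$j=1$ and for $m(N-1)<j\le n-2$.
\end{enumerate}
The elements (a) are admissible; for the third, note that
$\pi_0X(X-\dl)=0$ in $G$. Lemma~\ref{attach} applies to each of the
$O(\sqrt n)$ elements (b)--(f), since $\sigma^s(D)$ and $\sigma^s(D')$ have
width $1$. So all these elements lie in an ideal generated by $O(\sqrt n)$
admissible elements. We work modulo this ideal and $Y-\hat Y$, $\rho_1$,
$\rho_2$, and derive the relations of $P_n$.

\emph{The Temperley--Lieb relations.}
As $C$ and $C'$ commute, (b) shows that $C'C-1$ annihilates $E_j$ on both sides
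for all $2\le j\le mN$. Thus $\sigma(ab)=\sigma(a)\sigma(b)$ whenever $a$ ends,
or $b$ begins, with such an $E_j$. Applying powers of $\sigma$ to (c) gives
\eqref{R1} and \eqref{R2} for every inner $i$.

By (d) we have $E_{i+m}=DE_iD'$ for $2\le i\le m(M-1)$. Hence
$E_j=\sigma^s(D)E_{j-m}\sigma^s(D')$ whenever $j$ is covered by $s$. By (e) and
induction on $j$, we get $[E_i,E_j]=0$ for $i\in\Sigma$ and all inner $j$ with
$|i-j|>1$. If neither of two inner indices $i,j$ is in $\Sigma$, then
$[E_i,E_j]=\sigma([E_{i-m},E_{j-m}])$. A second induction gives \eqref{R3} for
all inner indices.

There is therefore a homomorphism from $\langle e_1,\dots,e_{n-1}\rangle$ to
our quotient with $e_i\mapsto E_i$. By (a) and (b) we have $p_1=\Pi$, and
$\sigma(p_s)=p_{s+1}CC'=p_{s+1}$ for $s<N$. So this homomorphism sends each
$p_s$, and each $\eps_\omega$, to the element of the same name. The entries
deleted in forming $\hat c$ thus vanish in the quotient, and $\hat c$ is the
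image of $c_N^{-1}$.

\emph{The boundary relations.}
By (a), $\rho_1$ and $\rho_2$, relation \eqref{R1} holds for $i=0,n$, and $E_0$
commutes with $C$ and hence with $C'$. By (f), $E_0$ then commutes with
$E_2,\dots,E_{n-1}$, and so also with $E_n=\hat cC-\lambda$. For
$2\le j\le m(N-1)$ we have $\hat cCE_j=\hat cE_{j+m}C=E_j\hat cC$, so $E_n$
commutes with $E_j$. The remaining cases of \eqref{R3} are in (f).

\emph{The relations \eqref{R4}.}
Let $K$ be $I$ or $J$, and let $\rho$ be the relator $IJI-\kk I$ or
$JIJ-\kk J$ accordingly. The word $K$ has at least $N$ inner letters. Let $K_0$
be the product of $N$ of them. As a Temperley--Lieb diagram, $K_0$ factors as
$uv$ through $n-2N>0$ strands, where $u$ only adds arcs and $v$ only removes
them. Straightening zigzags gives diagrams $\tilde u,\tilde v$ with
$\tilde uu=v\tilde v=1$. Likewise $\pi_1$ factors as $u'v'$ through $n-2N$
strands, with $v'u'=1$. Hence
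\[
K_0=(uv')\pi_1(u'\tilde u)K_0=K_0(\tilde vv')\pi_1(u'v),
\]
where the bracketed factors lie in $\langle e_1,\dots,e_{n-1}\rangle$. By
\eqref{R3}, $K_0$ is both a left and a right factor of $K$. So in our quotient
$\rho$ lies in the ideal generated by $\pi_1a\rho b\pi_1$, where $a,b\in G$ are
polynomials in the inner $E_i$ representing $u'\tilde u$ and $\tilde vv'$. This
element is admissible. We add it to $\mathcal H$ for both choices of $K$.

The $E_i$ now satisfy all the relations of $P_n$. The subalgebra they generate
contains the $\eps_\omega$, and so contains
$X=\pi_0E_0+\sum\lambda_\omega\eps_\omega$. It also contains
$C=\hat c^{\,-1}(\lambda+E_n)$, and hence $\hat Y=Y$. Our quotient of $G$ is
thus a quotient of $P_n$ that maps onto $A$. By Theorem~\ref{thmiso} it is $A$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
For $r\in\mathcal H$ put $r^*=\pi_1r\pi_1$. Let $\mathcal H'$ consist of the
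elements
\[
r-r^*,\qquad \hat Yr^*,\qquad r^*\hat Y\qquad(r\in\mathcal H).
\]
They lie in $\ker\psi$. By admissibility and Lemma~\ref{twogen}, they have
bounded width and zero corner entries. Their widths sum to $O(\sqrt n)$, which
is at most $N-1$ for large $n$.

Let $T,T'\in G$ be preimages of $t,t^{-1}$ with entries only at the positions
$(\tau\omega,\omega)$ and $(\omega,\tau\omega)$ respectively, and with diagonal
corner entries $\pi_0$ and $\pi_1$. Apply Lemma~\ref{pack} to $\mathcal H'$,
with $\theta$ the identity, and move each nonzero entry $z$ to its assigned
position as $T^az(T')^b$. Put
\[
W=(T'T-1)+\sum_zT^az(T')^b\ \in\ker\psi.
\]
The first summand is diagonal, and the others occupy distinct off-diagonal
positions. So the ideal generated by $W$ contains each summand. Modulo $T'T-1$
we can recover $z$ from $T^az(T')^b$, so this ideal contains $\mathcal H'$.
All corner entries of $W$ are zero.

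Let $\fr$ be the kernel of $F=k\langle X,Y\rangle\to A$. Let $Q\subseteq\fr$ be
the ideal generated by the three elements
\begin{equation}\label{three}
\nu(X),\qquad (Y-\hat Y)+\rho_1,\qquad W+\rho_2,
\end{equation}
where we choose any representatives in $F$. The elements $\rho_1,\rho_2$ lie in
$\pi_0G\pi_0$, while $Y-\hat Y$ and $W$ have zero $(\emptyset,\emptyset)$
entry. So all four vanish in $F/Q$. By Proposition~\ref{sparse}, the ideal
$\fr/Q$ is generated by the $r^*$. In $F/Q$ we have
\[
Xr^*=r^*X=\lambda_\Omega r^*,\qquad Yr^*=r^*Y=0.
\]
Therefore the $r^*$ span $\fr/Q$ as a vector space, and
\begin{equation}\label{kill}
\fm\fr+\fr\fm\subseteq Q,\qquad\text{where }\fm=(X-\lambda_\Omega,\,Y).
\end{equation}
The $(\Omega,\Omega)$ entry of the third relator in \eqref{three} is still
zero. We may thus impose one more relator from $\pi_1G\pi_1$ without increasing
the count, by adding it to that relator.

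Suppose first that $\fr\not\subseteq\fm$. Choose $r_0\in\fr$ with
$r_0\equiv1\pmod\fm$, and impose $\pi_1r_0\pi_1$ in this way. This element is
also congruent to $1$ modulo $\fm$. By \eqref{kill}, the enlarged ideal is all
of $\fr$. So three relations suffice.

Suppose now that $\fr\subseteq\fm$. Then $\fm$ defines a character $\chi$ of
$A$ with $\chi(\pi_1)=1$, and such a character is exceptional. The ideal $Q$
contains $\nu(X)$ and $\pi_1Y\pi_1$, the latter because
$\pi_1\hat Y\pi_1=0$. These two elements are linearly independent modulo
$\fm^2$, and hence modulo $\fm\fr+\fr\fm$. Since $\fr/(\fm\fr+\fr\fm)$ has
dimension $2+h(\chi)$, it follows from \eqref{kill} that
$\dim\fr/Q\le h(\chi)$. So $\fr$ is generated by $Q$ and at most $h(\chi)$ of
the $r^*$, one of which can be added to the third relator. As $h(\chi)\ge1$,
this gives a presentation with at most $2+h(\chi)$ relations.

If the parameters are not exceptional, only the first case can occur. Part (i)
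follows, its last assertion coming from \eqref{lower} and
Lemma~\ref{hchi}(i). If they are exceptional, let $\chi$ be the unique
exceptional character. In either case we have a presentation on two generators
with at most $2+h(\chi)$ relations. Every presentation has at least two
generators, so by \eqref{lower} none has fewer than $2+h(\chi)$ relations.
Part (ii) now follows from Lemma~\ref{hchi}(ii).
\end{proof}

\begin{rem}
Our bounds concern the number of relations and not their length, and we have
not estimated $n_0$. For non-exceptional parameters with $(\dl,\dr)\ne(0,0)$,
we do not know whether the three relations in Theorem~\ref{thmmain}(i) can be
reduced to two.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AGP} S.~Al Harbat, C.~Gonz\'alez and D.~Plaza, \emph{Type $\tilde C$
Temperley--Lieb algebra quotients and Catalan combinatorics}, arXiv:1904.08351.

\bibitem{Artin} E.~Artin, \emph{Theorie der Z\"opfe}, Abh. Math. Sem. Univ.
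Hamburg \textbf{4} (1925), 47--72.

\bibitem{BJN} R.~Biagioli, F.~Jouhet and P.~Nadeau, \emph{Fully commutative
elements in finite and affine Coxeter groups}, Monatsh. Math. \textbf{178}
(2015), 1--37.

\bibitem{BDDMP} C.~Bowman, Z.~Daugherty, M.~De Visscher, R.~Muth and
L.~Poulain d'Andecy, \emph{The orientifold Temperley--Lieb algebra},
arXiv:2601.04012.

\bibitem{Ernst} D.~C. Ernst, \emph{Diagram calculus for a type affine $C$
Temperley--Lieb algebra, II}, J. Pure Appl. Algebra \textbf{222} (2018),
3795--3830.

\bibitem{dGN} J.~de Gier and A.~Nichols, \emph{The two-boundary
Temperley--Lieb algebra}, J. Algebra \textbf{321} (2009), 1132--1167.

\bibitem{GMP08} R.~M. Green, P.~P. Martin and A.~E. Parker, \emph{On the
non-generic representation theory of the symplectic blob algebra},
arXiv:0807.4101.

\bibitem{GMP} R.~M. Green, P.~P. Martin and A.~E. Parker, \emph{A presentation
for the symplectic blob algebra}, J. Algebra Appl. \textbf{11} (2012);
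arXiv:1808.04206.

\bibitem{GKKL} R.~M. Guralnick, W.~M. Kantor, M.~Kassabov and A.~Lubotzky,
\emph{Presentations of finite simple groups: a quantitative approach},
J. Amer. Math. Soc. \textbf{21} (2008), 711--774.

\bibitem{Kas} M.~Kassabov, \emph{Presentations of matrix rings},
arXiv:0907.3701.

\bibitem{MGP} P.~P. Martin, R.~M. Green and A.~E. Parker, \emph{Towers of
recollement and bases for diagram algebras: planar diagrams and a little
beyond}, J. Algebra \textbf{316} (2007), 392--452.

\bibitem{MS} P.~P. Martin and H.~Saleur, \emph{The blob algebra and the
periodic Temperley--Lieb algebra}, Lett. Math. Phys. \textbf{30} (1994),
189--206.

\bibitem{TL} H.~N.~V. Temperley and E.~H. Lieb, \emph{Relations between the
`percolation' and `colouring' problem and other graph-theoretical problems
associated with regular planar lattices}, Proc. Roy. Soc. London Ser. A
\textbf{322} (1971), 251--280.

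\end{thebibliography}

\end{document}
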